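\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\ep{\epsilon}
\def\LL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\be{\mathbf{e}}

\begin{document}

\title{Diffusion limit for the partner model\\ throughout the near-critical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the partner model an SIS infection spreads among $N$ individuals through monogamous partnerships that form and break at random. Basak, Durrett, and Foxall \cite{BDF} obtained a diffusion limit for the number of infecteds and for the extinction time when the transmission rate $\lambda$ equals its critical value $\lambda_c$ and the fraction of singles starts near equilibrium. We remove both restrictions and find the rate of convergence. From any state with $n$ infecteds, the extinction time is within Kolmogorov distance $C\ep\log(2+1/\ep)$ of that of a logistic Feller diffusion, where $\ep=|\lambda-\lambda_c|+N^{-1/2}+n^{-1}$. In the critical window the resulting rate $N^{-1/2}\log N$ is optimal. As a consequence we find the limit law of the extinction time whenever $\lambda\to\lambda_c$ and $n\to\infty$. These include a Gumbel law below the window and an exponential law above it, with sharp asymptotics for the mean however slowly $\lambda$ approaches $\lambda_c$.
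\end{abstract}

\section{Introduction}

The partner model has $N$ individuals, each of whom is healthy or infected and has at most one partner. Any two singles pair up at rate $r_+/N$, and a couple separates at rate $r_-$. An infected individual recovers at rate 1 and infects a healthy partner at rate $\lambda$. We write $S$ and $I$ for the numbers of healthy and infected singles, and $J$, $K$, $L$ for the numbers of couples with two, one, and no infected members. The extinction time is $\tau=\inf\{t: I_t+J_t+K_t=0\}$.

The model is due to Foxall, Edwards, and van den Driessche \cite{FED}. The fraction of singles $y=(S+I)/N$ settles near the root $y_*\in(0,1)$ of
$$F(y)=r_-(1-y)-r_+y^2 .$$
They showed that there is a critical value $\lambda_c$ below which the infection dies out in time $O(\log N)$ and above which it can survive for an exponentially long time. It is finite exactly when $r_+>1+1/r_-$, or equivalently $p_*:=r_+y_*>1$, and we assume this throughout. Foxall \cite{Fox} proved that at $\lambda_c$ the time scale for extinction is $\sqrt N$. Basak, Durrett, and Foxall then identified the limit \cite[Theorems 4--6]{BDF}.

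\begin{theorem}[\cite{BDF}]\label{th:BDF}
Let $\lambda=\lambda_c$. Suppose that either
\begin{itemize}[noitemsep]
\item $y_0=y_*+O(N^{-1/2})$ and $(I_0,J_0,K_0)/\sqrt N$ converges, at a polynomial rate, to a nonzero point of a certain invariant ray, or
\item $y_0\to y_*$ and $(I_0+J_0+K_0)/\sqrt N\to\infty$.
\end{itemize}
Then $I(\sqrt Nt)/\sqrt N$ converges to a solution of $dX=-\mu_XX^2dt+\sigma_X\sqrt X\,dB$, for some constants $\mu_X,\sigma_X>0$, and $\tau/\sqrt N$ converges to its hitting time of $0$.
\end{theorem}

They leave open whether the hypotheses on the initial state can be weakened. The theorem also gives no rate of convergence and does not cover $\lambda\neq\lambda_c$. A simpler model shows what a complete answer should contain.

\medskip\noindent
{\bf Example: Contact process on a complete graph.} Let the number of infecteds jump from $k$ to $k-1$ at rate $k$, and to $k+1$ at rate $(1+\delta)k(1-k/N)$. In the critical window $\delta=O(N^{-1/2})$ there is a diffusion limit, found by Dolgoarshinnykh and Lalley \cite{DL}. Below the window, Brightwell, House, and Luczak \cite{BHL} proved a Gumbel law for the extinction time. Foxall \cite{Fox2} treated the range above the window, where the limit is exponential, and completed the list of limit laws. His proof there rests on the explicit formulas for birth and death chains.

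\medskip
Less is known when there are several types. For fixed parameters there is a Gumbel law in the subcritical case \cite{BHKK}. In the supercritical case there are exponential upper and lower bounds \cite{CCM}, and precise formulas under conditions of reversibility type \cite{BC}. Near the threshold, a reduction to one dimension is predicted by formal WKB calculations \cite{KM,AM}. Our goal is to prove that one diffusion describes the extinction time of the partner model in the whole near-critical regime, from every initial state, and to determine how accurate it is.

\medskip\noindent
{\bf Some notation.} Let $U=(I,J,K)^{\top}$, $n=I+J+K$ and $u=U/N$, so that $|u|=n/N$ in the $\ell^1$ norm. The number of infected individuals is between $n$ and $2n$. The state is $x=(y,u)$, and the initial state is deterministic. Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $r_\pm$ and may change from line to line, and the same goes for the constants in $O(\cdot)$ and $\asymp$. We put
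$$\omega(\ep)=\ep\log(2+1/\ep).$$
This function is increasing and $\omega(2\ep)\le2\omega(\ep)$.

\medskip\noindent
{\bf Deterministic limits.} While the infection is rare, $(y,U)$ approximately follows
\begin{equation}\label{eq:lin}
y'=F(y),\quad U'=A(y)U,\qquad
A(y)=\begin{pmatrix}-(r_+y+1)&2r_-&r_-\\0&-(r_-+2)&\lambda\\ r_+y&2&-(r_-+\lambda+1)\end{pmatrix}.
\end{equation}
Let $\delta=\delta(\lambda)$ be the Perron eigenvalue of $A(y_*)$. It vanishes at
$\lambda_c=(r_-+2)(p_*+r_-+1)/(r_-(p_*-1))$, where the left and right null vectors are
$$w_*\propto\big(p_*(r_-+2),\ 2(p_*r_-+p_*+1),\ (p_*+1)(r_-+2)\big),\qquad
v\propto\big(r_-(r_-+2),\ p_*+r_-+1,\ r_-(p_*-1)\big)^{\top}.$$
For a vector of weights $w$, half the diffusivity of $w\cdot U$ is to leading order
\begin{equation}\label{eq:Sigma}
\begin{split}
\Sigma(y,U)=\tfrac12\big[w_1^2+r_+y(w_3-w_1)^2\big]I&+\tfrac12\big[2(w_2-w_3)^2+r_-(2w_1-w_2)^2\big]J\\
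&+\tfrac12\big[\lambda(w_2-w_3)^2+w_3^2+r_-(w_3-w_1)^2\big]K .
\end{split}
\end{equation}
We scale $w_*$ and $v$ so that $w_*\cdot v=1$ and $\Sigma(y_*,v)=1$ when $w=w_*$ and $\lambda=\lambda_c$. Then we set
$$\beta_c=r_+(w_{*3}-w_{*2}/2)\,v_1^2>0 .$$
Since $\delta'(\lambda_c)=(w_{*2}-w_{*3})v_3>0$, we can use $\delta$ in place of $\lambda-\lambda_c$ as the parameter.

To handle an arbitrary initial fraction of singles we let the weights depend on $y$. In Section \ref{sec:det} we show that for $\lambda$ near $\lambda_c$ there is a unique analytic solution on $[0,1]$ of
\begin{equation}\label{eq:w}
F(y)w'(y)+w(y)A(y)=\delta w(y),\qquad w(y_*)\cdot v=1,
\end{equation}
and that it is positive. Our measure of the size of the infection is $H=w(y)\cdot U\asymp n$.

\medskip\noindent
{\bf Diffusion limits.} We compare $H$ with the logistic Feller diffusion
\begin{equation}\label{eq:X}
dX_t=\Big(\delta X_t-\frac{\beta(\lambda)}{N}X_t^2\Big)dt+\sqrt{2X_t}\,dB_t,\qquad T=\inf\{t:X_t=0\},
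\end{equation}
and write $G(t,\xi)=P(T>t\mid X_0=\xi)$. Let $\ep_0=|\delta|+N^{-1/2}$. Our main result is the following.

\begin{theorem}\label{th:main}
There are constants $\delta_0,C>0$ and a positive $C^3$ function $\beta(\lambda)$ with $\beta(\lambda_c)=\beta_c$, all depending only on $r_\pm$, with the following property. If $|\delta|\le\delta_0$, then for every $N$, every initial state with $n_0\ge1$, and every $t\ge0$,
$$\big|P(\tau>t)-G(t,H_0)\big|\le C\,\omega\Big(\ep_0+\frac1{n_0+t}\Big).$$
\end{theorem}

No relation between $\delta$ and $N$ is assumed, and $t$ may be exponentially large. In the critical window with $n_0\ge\sqrt N$, the Kolmogorov distance between $\tau$ and $T$ is $O(N^{-1/2}\log N)$. In the window and below it, the bound has the right order, including the logarithm.

\begin{theorem}\label{th:sharp}
Suppose that $\lambda\to\lambda_c$ as $N\to\infty$ and $\limsup\delta\sqrt N<\infty$. Let $\Delta_N$ be the maximum of $\sup_t|P(\tau>t)-G(t,H_0)|$ over initial states with $n_0\ge1/\ep_0$. Then $\liminf\Delta_N/\omega(\ep_0)>0$.
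\end{theorem}

The next result extends Theorem \ref{th:BDF} to the whole window and to all initial states. Every sequence of initial states satisfies its hypothesis along a subsequence.

\begin{theorem}\label{th:window}
Suppose that $\delta\sqrt N\to a\in\R$ and $H_0/\sqrt N\to\xi\in[0,\infty]$, and let
$$dZ_t=(aZ_t-\beta_cZ_t^2)\,dt+\sqrt{2Z_t}\,dB_t,\qquad Z_0=\xi .$$
Then $U(\sqrt Nt)/\sqrt N\Rightarrow Z_tv$ on every compact subinterval of $(0,\infty)$, and $\tau/\sqrt N$ converges to $\inf\{t:Z_t=0\}$ in distribution and with all moments. If $\xi<\infty$, then $H(\sqrt Nt)/\sqrt N\Rightarrow Z_t$ on compact subintervals of $[0,\infty)$. If in addition $y_0\to y_*$ and $U_0/\sqrt N\to\xi v$, the convergence of $U$ also extends to $t=0$.
\end{theorem}

In particular, the constants in Theorem \ref{th:BDF} are $\mu_X=\beta_c/v_1$ and $\sigma_X^2=2v_1$. The remaining limit laws are as follows.

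\begin{theorem}\label{th:laws}
Suppose that $\lambda\to\lambda_c$ and $n_0\to\infty$ as $N\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $n_0=o(\sqrt N)$ and $\delta H_0\to b\in\R$, then $P(\tau\le tH_0)\to\exp(-b/(1-e^{-bt}))$ for $t>0$. For $b=0$ the limit is $e^{-1/t}$.
\item If $\delta\sqrt N\to-\infty$ and $\delta H_0\to-\infty$, then for $t\in\R$,
$$P\Big(|\delta|\tau+\log\Big(\frac1{|\delta|H_0}+\frac{\beta_c}{N\delta^2}\Big)\le t\Big)\to\exp(-e^{-t}).$$
\item If $\delta\sqrt N\to\infty$ and $\delta H_0\to b\in(0,\infty]$, let
$$t_N=\sqrt{\frac{2\pi\beta_c}{N}}\ \frac1{\delta^2}\,\exp\Big(\frac{N\delta^2}{2\beta(\lambda)}\Big).$$
Then $P(\tau>t\,t_N)\to(1-e^{-b})e^{-t}$ for $t>0$, and $E\tau\sim(1-e^{-b})\,t_N$.
\end{enumerate}
\end{theorem}

Any sequence with $\lambda\to\lambda_c$ and $n_0\to\infty$ has a subsequence covered by Theorem \ref{th:laws}, or by Theorem \ref{th:window} with $\xi>0$. The function $\beta$ comes from a Hamilton--Jacobi equation, and we have no closed form for it. It can be replaced by $\beta_c$ in (iii) when $N\delta^3\to0$. For fixed $\lambda$ slightly above $\lambda_c$ our results give $\max_xE_x\tau\asymp t_N$ as $N\to\infty$. This determines $\beta(\lambda)$ uniquely there, but we do not find the exact constant in the prefactor for fixed $\lambda$.

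\medskip\noindent
{\bf Workflow.} The proof of Theorem \ref{th:main} rests on five lemmas.
\begin{enumerate}[noitemsep]
\item {\bf Lemma \ref{lem:mean}.} Bound $E|u_t|$ by a logistic curve.
\item {\bf Lemma \ref{lem:dual}.} Compare the Laplace transforms of $H_t$ and $X_t$ by an approximate duality. This suffices in and below the window.
\item {\bf Lemma \ref{lem:eig}.} Above the window, show that $G(t,\xi)$ quickly takes the form $e^{-\rho t}h(\xi)$.
\item {\bf Lemma \ref{lem:HJ}.} Choose $\beta$ and a coordinate in which the chain has exactly the large deviation potential of $X$.
\item {\bf Lemma \ref{lem:rate}.} Use this coordinate to turn $h$ into an approximate eigenfunction for the chain.
\end{enumerate}

Several of the ingredients are borrowed. The observable $H$ with constant weights is from \cite{BDF}, and the use of a quantity conserved by the fast flow goes back to Katzenberger \cite{Kat}. Correctors are a standard tool in averaging, see for example \cite{KKP}. The self-duality of $X$ is taken from Hutzenthaler and Wakolbinger \cite{HW}, and duality with an error term from \cite[Section 4.4]{EK}. In Step 2 we bound the error in terms of itself, as in inductive proofs of the Berry--Esseen theorem \cite{Bol}. The leading order of the reduced Hamiltonian in Step 4 is the one found in \cite{KM,AM}.

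Section \ref{sec:diff} collects estimates for $X$, and Section \ref{sec:det} constructs the weights and correctors. In Section \ref{sec:work} we state the five lemmas and deduce Theorems \ref{th:main}, \ref{th:window} and \ref{th:laws}. The lemmas are proved in Sections \ref{sec:s1}--\ref{sec:s5}, and Theorem \ref{th:sharp} in Section \ref{sec:sharp}.

\section{Estimates for the diffusion}\label{sec:diff}

From now on we take $\delta_0$ small and $N$ large. The latter costs nothing, because Theorem \ref{th:main} is trivial for bounded $N$. Until Step 4 we use only that $\beta(\lambda)=\beta_c+O(|\delta|)$.

Put $M=N/\beta(\lambda)$. Let $\Theta$ be a diffusion with the transition law of $X/M$, independent of everything else. The generators of $X$ and $\Theta$ are
$$\LL=\xi\partial_\xi^2+\xi(\delta-\xi/M)\partial_\xi,\qquad \LL^*=\frac\theta M\partial_\theta^2+\theta(\delta-\theta)\partial_\theta ,$$
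and they satisfy
\begin{equation}\label{eq:gen-dual}
\LL e^{-\theta\xi}=\LL^*e^{-\theta\xi}=(\theta^2\xi-\delta\theta\xi+\theta\xi^2/M)e^{-\theta\xi}.
\end{equation}
Both processes have locally bounded moments, so $E\exp(-X_s\Theta_{t-s})$ has derivative zero in $s$. This is the self-duality of \cite[Theorem 3]{HW}: if $X_0=\xi$ and $\Theta_0=\theta$, then
\begin{equation}\label{eq:dual}
Ee^{-\theta X_t}=E\exp(-X_s\Theta_{t-s})=Ee^{-\xi\Theta_t},\qquad 0<s<t.
\end{equation}
The processes are monotone in their initial values, and we start them from $\infty$ by taking increasing limits \cite[Theorem 2]{HW}. With the convention $\infty\cdot0=0$, \eqref{eq:dual} extends to infinite $\xi$ and $\theta$. In particular
\begin{equation}\label{eq:G}
G(t,\xi)=E_\infty[1-e^{-\xi\Theta_t}].
\end{equation}
Hence $G$ is smooth for $t,\xi>0$ and $\partial_tG=\LL G$.

Let $m_\theta$ solve $m'=m(\delta-m)$ with $m(0)=\theta\in(0,\infty]$. Then
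\begin{equation}\label{eq:m}
\frac1{m_\theta(t)}=\frac{e^{-\delta t}}\theta+\frac{1-e^{-\delta t}}\delta,\qquad m_\theta(t)\le\delta_++\frac1t,
\end{equation}
with the obvious meaning when $\delta=0$.

\begin{lemma}\label{lem:X}
For $t>0$ and $\xi,\theta\in(0,\infty]$:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $E_\theta\Theta_t\le m_\theta(t)$ and $E_\theta(\Theta_t/m_\theta(t)-1)^2\le\frac2M\int_0^tds/m_\theta(s)$.
\item $1-G(2t,\xi)\ge\exp(-Mm_\infty(t)^2)$.
\item $E_\xi[e^{-\theta X_t};X_t>0]\le C\big(\ep_0+1/(\xi+t)\big)/\theta$.
\item If $\theta\ge\ep_0$, then $E_\theta[e^{-\xi\Theta_t};\Theta_t>0]\le C\ep_0N/\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fatou's lemma it is enough to treat finite initial values.

(a) The first bound follows from $\frac d{dt}E\Theta_t=\delta E\Theta_t-E\Theta_t^2$ and Jensen's inequality. The ratio $R=\Theta/m_\theta$ has drift $-m_\theta R(R-1)$ and diffusivity $2R/(Mm_\theta)$. So $\frac d{dt}E(R-1)^2\le2/(Mm_\theta)$.

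(b) Apply Jensen's inequality to the middle expression in \eqref{eq:dual}, and use (a).

(c) By \eqref{eq:gen-dual} and \eqref{eq:G}, the density of $T$ satisfies
$$-\partial_tG=E_\infty\big[(\xi\Theta_t^2-\delta\xi\Theta_t+\xi^2\Theta_t/M)e^{-\xi\Theta_t}\big]\le\min(1/\xi,m_\infty(t))+|\delta|+\xi/M .$$
For $\xi\le\sqrt M$ this is at most $C(\ep_0+1/(\xi+t))$. For $\xi>\sqrt M$, $T$ is the sum of the time to reach $\sqrt M$ and an independent extinction time from $\sqrt M$, so its density is at most $C\ep_0$.

Now (c) is trivial if $\theta\le2|\delta|$. Otherwise $m_\infty(2/\theta)\le\theta$, and Jensen's inequality in \eqref{eq:G} gives $P_\zeta(T\le2/\theta)\ge e^{-\theta\zeta}$ for all $\zeta$. So the left side of (c) is at most $P_\xi(t<T\le t+2/\theta)$, and we use the density bound.

(d) Apply (c) to $M\Theta$, which starts from $M\theta\ge c/\ep_0$.
\end{proof}

\section{Deterministic limits and correctors}\label{sec:det}

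The chain $(S+I,I,J,K)$ jumps by $\ell$ at rate $R_\ell$, as follows.
\begin{center}\small
\begin{tabular}{lll|lll}
transition&$\ell$&$R_\ell$&transition&$\ell$&$R_\ell$\\\hline
$I\to S$&$(0,-1,0,0)$&$I$&$K\to S+I$&$(2,1,0,-1)$&$r_-K$\\
$J\to K$&$(0,0,-1,1)$&$2J$&$I+I\to J$&$(-2,-2,1,0)$&$r_+I(I-1)/2N$\\
$K\to J$&$(0,0,1,-1)$&$\lambda K$&$S+I\to K$&$(-2,-1,0,1)$&$r_+SI/N$\\
$K\to L$&$(0,0,0,-1)$&$K$&$L\to S+S$&$(2,0,0,0)$&$r_-L$\\
$J\to I+I$&$(2,2,-1,0)$&$r_-J$&$S+S\to L$&$(-2,0,0,0)$&$r_+S(S-1)/2N$
\end{tabular}
\end{center}
We write $\LL_N$ for its generator and $\Delta_\ell f$ for the change in $f$ at the jump $\ell$, so that
\begin{equation}\label{eq:prod}
\LL_N(fg)=f\LL_Ng+g\LL_Nf+\sum_\ell R_\ell\,\Delta_\ell f\,\Delta_\ell g .
\end{equation}
Call the two transitions that leave $U$ unchanged \emph{neutral}, and the others \emph{active}. Their total rates are $O(N)$ and $O(n)$ respectively. Replacing $I(I-1)$ and $S(S-1)$ by squares turns $R_\ell$ into $Nq_\ell(x)$, where $q_\ell$ is a polynomial. The error is $O(|u|)$ for active and $O(1)$ for neutral transitions. For active transitions $q_\ell(y,0)=0$. The limiting vector field is
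\begin{equation}\label{eq:field}
\sum_\ell q_\ell(x)\,\ell=\big(F(y),\ A(y)u+u_1^2\,\be\big),\qquad\be=r_+(0,\tfrac12,-1)^\top .
\end{equation}

Let $\cP_d$ be the space of homogeneous polynomials of degree $d$ in $U$ whose coefficients are analytic in $y\in[0,1]$. Differentiation along \eqref{eq:lin} acts on $\cP_d$ by $\cA f=F\partial_yf+(A(y)U)\cdot\nabla_Uf$, and \eqref{eq:w} says that $\cA H=\delta H$. From now on $\Sigma$ is given by \eqref{eq:Sigma} with $w=w(y)$, and
$$\Gamma=-(w(y)\cdot\be)I^2=r_+(w_3-w_2/2)I^2 .$$

\begin{lemma}\label{lem:w}
Equation \eqref{eq:w} has a unique analytic solution on $[0,1]$. It is jointly analytic in $(y,\lambda)$, its entries are positive, and $w_3<w_2<2w_3$. When $\lambda=\lambda_c$ there are $\chi\in\cP_1$ and $Q\in\cP_2$ with
$$\cA\chi=H-\Sigma,\qquad\cA Q=\beta_cH^2-\Gamma .$$
\end{lemma}

\begin{proof}
Put $z=y-y_*$ and $\mu=r_-+2r_+y_*$, so that $F=-z(\mu+r_+z)$. Each of the three equations has the form $Ff'+(B_0+zB_1)f=g$ for a vector $f$ of coefficients. For power series in $z$ this reads
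$$B_0f_0=g_0,\qquad(B_0-j\mu)f_j=g_j+\big(r_+(j-1)-B_1\big)f_{j-1}\quad(j\ge1).$$
For \eqref{eq:w}, $B_0=A(y_*)^\top-\delta$, and $f_0$ is the normalized Perron vector. For the other two equations, the eigenvalues of $B_0$ are the sums of $d$ eigenvalues of $A(y_*)$. So $0$ is a simple eigenvalue, and the range of $B_0$ consists of the polynomials that vanish at $v$. This range contains $g_0$, by our normalization and the definition of $\beta_c$.

In all cases $\|(B_0-j\mu)^{-1}\|\le C/j$ for $j\ge1$. Hence $|f_j|\le C(|f_{j-1}|+|g_j|)$ and the series converges near $y_*$. For \eqref{eq:w} this holds uniformly for complex $\lambda$ near $\lambda_c$. The solutions extend to $[0,1]$ because $F$ has no other zero there.

Take a solution of \eqref{eq:lin} with $U_0$ nonnegative and nonzero. Then $U_t$ stays nonnegative and nonzero, and $y_t\to y_*$. Thus $w(y_0)\cdot U_0=e^{-\delta t}w(y_t)\cdot U_t>0$, as we see by taking $t$ large. Next, by \eqref{eq:w},
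$$Ff'-(r_-+2+\lambda+\delta)f=\begin{cases}-\lambda w_2&\text{for }f=2w_3-w_2,\\-(r_-w_1+w_3)&\text{for }f=w_2-w_3.\end{cases}$$
In both cases $e^{-(r_-+2+\lambda+\delta)t}f(y_t)$ decreases strictly to $0$, so $f(y_0)>0$.
\end{proof}

It follows that $H\asymp\Sigma\asymp n$ and $\Gamma\asymp I^2$. We use the same $\chi$ and $Q$ for all $\lambda$. A function in $\cP_d$ changes by $O(n^{d-1})$ at an active jump and by $O(n^d/N)$ at a neutral one. Taylor's formula and \eqref{eq:field} therefore give, uniformly over all states,
\begin{align}
\LL_NH&=\delta H-\Gamma/N+O(n/N),&\tfrac12\textstyle\sum_\ell R_\ell(\Delta_\ell H)^2&=\Sigma+O(n|u|),\label{eq:LH}\\
\LL_N\chi&=H-\Sigma+O\big(n(|\delta|+|u|)\big),&\LL_NQ&=\beta H^2-\Gamma+O\big(n^2(|\delta|+|u|)+n\big).\label{eq:Lchi}
\end{align}

\section{Workflow and diffusion limits}\label{sec:work}

\subsection{Step 1: the mean number of infecteds}

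\begin{lemma}[Step 1]\label{lem:mean}
From any initial state, $E|u_t|\le Cm_1(t)$ for $0\le t\le N$.
\end{lemma}

\subsection{Step 2: approximate duality}

Given an initial state with $n_0\ge1$, put
$$\ep(t)=\ep_0+\frac1{n_0+t},\qquad\eta(t)=\omega(\ep(t))+\Big(\delta_+^2+\frac1N\Big)t .$$

\begin{lemma}[Step 2]\label{lem:dual}
If $X_0=H_0$, $0\le t\le N$ and $\ep_0\le\theta\le\infty$, then $|Ee^{-\theta H_t}-Ee^{-\theta X_t}|\le C\eta(t)$.
\end{lemma}

The case $\theta=\infty$ compares $\tau$ with $T$. Above the window, the term $\delta^2t$ becomes large long before extinction. The next three steps deal with these long times.

\subsection{Step 3: the principal eigenfunction}

\begin{lemma}[Step 3]\label{lem:eig}
There is a constant $a_0\ge1$ such that if $\delta\sqrt M\ge a_0$, there are $\rho\in(0,\delta/8]$ and a nondecreasing solution $h$ of $\LL h=-\rho h$, with $h(0)=0$, for which
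\begin{gather}
|G(t,\xi)-e^{-\rho t}h(\xi)|\le Ce^{-c\delta t}\qquad\text{for all }t,\xi\ge0,\label{eq:relax}\\
h\le C,\qquad h'\le C\delta,\qquad\xi h'+\xi^2|h''|\le Ch,\qquad h'(\xi)\le C\rho M/\xi^2\ \text{ for }\xi\ge2M\delta .\label{eq:h}
\end{gather}
As $\delta\sqrt M\to\infty$ we have $\rho\sim\delta^2\sqrt{M/2\pi}\,e^{-M\delta^2/2}$.
\end{lemma}

\subsection{Step 4: an exact coordinate}

Since $\rho$ is exponentially small, a fixed number of correctors is not accurate enough when $\delta\to0$ slowly. We replace $H/N$ by a function $\phi$ that solves an equation exactly.

\begin{lemma}[Step 4]\label{lem:HJ}
There are $u_*>0$, a $C^3$ function $\beta(\lambda)$ with $\beta(\lambda_c)=\beta_c$, and a $C^3$ function $\phi$ of $(x,\lambda)$, none depending on $N$, such that for $y\in[0,1]$ and $|u|\le u_*$,
\begin{equation}\label{eq:HJ}
\sum_\ell q_\ell(x)\int_0^{\ell\cdot\nabla\phi(x)}e^{(\beta\phi(x)-\delta)s}\,ds=0 .
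\end{equation}
On the whole state space $\phi\asymp|u|$, and $\varphi=\phi-w(y)\cdot u$ satisfies
\begin{equation}\label{eq:phi}
|\nabla_u\varphi|\le C(|\delta|+|u|),\qquad|\varphi|+|\partial_y\varphi|\le C|u|(|\delta|+|u|).
\end{equation}
\end{lemma}

This is the function $\beta$ of Theorem \ref{th:main}.

\subsection{Step 5: the extinction rate}

\begin{lemma}[Step 5]\label{lem:rate}
If $\delta\sqrt M\ge a_0$, there are functions $f_+$ and $f_-$ on the state space with
$$|f_\pm-h(H)|\le C(\delta+|u|),\qquad\pm(\LL_Nf_\pm+\rho f_\pm)\le C\rho\,(\delta+|u|).$$
\end{lemma}

The factor $\rho$ in the last bound allows us to integrate the error over the whole lifetime of the infection.

\subsection{Extinction time}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose first that $\delta\sqrt M\le a_0$. We claim that $G(t_*,\infty)\le C/N$ for $t_*=C_1\ep_0^{-1}\log N$, if $C_1$ is large. When $\delta\sqrt M\le-1$, this is Lemma \ref{lem:X}(b) with $t=|\delta|^{-1}\log N$. Otherwise the same lemma gives $G(2\sqrt M,\infty)\le1-e^{-(1+a_0)^2}$, and we iterate using the Markov property.

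We have $t_*\le N$. Since $\log N=\log(N\ep_0^2)+2\log(1/\ep_0)$ and $N\ep_0^2\ge1$,
$$\Big(\delta_+^2+\frac1N\Big)t_*\le C\ep_0\frac{\log N}{N\ep_0^2}\le C\omega(\ep_0).$$
So Lemma \ref{lem:dual} gives the theorem for $t\le t_*$. For $t>t_*$ both survival probabilities are at most their values at $t_*$, which are $O(\omega(\ep_0))$.

Now suppose that $\delta\sqrt M\ge a_0$, so that $\ep_0\asymp\delta$. Let $t_0=C_2\delta^{-1}\log(1/\delta)$, with $C_2\ge1$ so large that the right side of \eqref{eq:relax} is $O(\delta)$ at $t_0$. Lemma \ref{lem:dual} gives the theorem for $t\le2t_0$. With \eqref{eq:relax}, it shows that from every state
\begin{equation}\label{eq:t0}
P(\tau>t)=e^{-\rho t}h(H_0)+O(\omega(\delta))\qquad\text{for }t_0\le t\le2t_0 .
\end{equation}
By the Markov property at time $s$,
\begin{equation}\label{eq:shift}
P(\tau>s+t_0)=e^{-\rho t_0}Eh(H_s)+O(\omega(\delta))\qquad\text{for all }s\ge0 .
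\end{equation}

Applying Lemma \ref{lem:mean} from time $s-1/\delta$, we get $E|u_s|\le C\delta$ for all $s\ge t_0$. Lemma \ref{lem:rate} then gives $\pm\frac d{ds}\big(e^{\rho s}Ef_\pm(x_s)\big)\le C\delta\rho e^{\rho s}$ for these $s$. We integrate, using $f_+$ for the upper bound and $f_-$ for the lower bound, and obtain
$$Eh(H_s)=e^{-\rho(s-t_0)}Eh(H_{t_0})+O(\delta).$$
Together with \eqref{eq:shift} and \eqref{eq:t0}, this shows that for $t\ge2t_0$,
$$P(\tau>t)=e^{-\rho(t-2t_0)}P(\tau>2t_0)+O(\omega(\delta))=e^{-\rho t}h(H_0)+O(\omega(\delta)).$$
A last use of \eqref{eq:relax} completes the proof.
\end{proof}

For the moments of $\tau$ we will use that, by the Markov property,
\begin{equation}\label{eq:submult}
\max_xP_x(\tau>jt)\le\big(\max_xP_x(\tau>t)\big)^j,\qquad j=1,2,\dots
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:laws}]
By Theorem \ref{th:main} it is enough to prove the limit laws for $T$, started from $\xi=H_0$.

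(i) We have $\xi m_\infty(\xi t)\to b/(1-e^{-bt})$. The second bound in Lemma \ref{lem:X}(a) is $O(\xi^2/M)=o(1)$ at time $\xi t$. So $\xi\Theta_{\xi t}$ has the same limit in probability, and we use \eqref{eq:G}.

(ii) Define $D$ by $1/D=1/(|\delta|\xi)+1/(M\delta^2)$, so that $D\to\infty$, and let $s=(t+\log D)/(2|\delta|)$. By \eqref{eq:m},
$$Mm_{\xi/M}(s)\sim De^{-|\delta|s}/|\delta|,\qquad m_\infty(s)\sim|\delta|e^{-|\delta|s},$$
and the product of these tends to $e^{-t}$. Since $m_\theta(r)\ge e^{|\delta|(s-r)}m_\theta(s)$ for $r\le s$, the second bound in Lemma \ref{lem:X}(a) is at most $2/(M|\delta|m_\theta(s))$. This is $O(D^{-1/2})$ for $\theta=\xi/M$ and for $\theta=\infty$. So $X_s\Theta_s\to e^{-t}$ in probability when $\Theta_0=\infty$, and \eqref{eq:dual} gives $P(T\le2s)\to\exp(-e^{-t})$. Replacing $\beta$ by $\beta_c$ changes $\log D$ by $o(1)$.

(iii) For fixed $r>0$, Lemma \ref{lem:X}(a) and \eqref{eq:G} give $G(r/\delta,\xi)\to1-\exp(-b/(1-e^{-r}))$. Since $\rho/\delta\to0$, we can use \eqref{eq:relax} and let $r\to\infty$ to get $h(\xi)\to1-e^{-b}$. Then \eqref{eq:relax} and $\rho t_N\to1$ give the limit law. Also $\max_xP_x(\tau>t_N)\le e^{-1}+o(1)$, because $G$ is monotone in $\xi$. So $\tau/t_N$ is uniformly integrable by \eqref{eq:submult}.
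\end{proof}

For a fixed small $\delta>0$, the argument for (iii) gives $\max_xP_x(\tau>1/\rho)=e^{-1}+O(\omega(\delta))+o(1)$. With \eqref{eq:submult}, this proves the estimate $\max_xE_x\tau\asymp t_N$ mentioned in the Introduction.

\subsection{Convergence to diffusion}

\begin{proof}[Proof of Theorem \ref{th:window}]
In this proof constants may depend on $a$. Let $Z^N_t=H(\sqrt Nt)/\sqrt N$.

\medskip\noindent{\bf Marginals and extinction time.}
The process $X(\sqrt Nt)/\sqrt N$ solves the equation for $Z$ with coefficients that converge to $a$ and $\beta_c$. So for finite $\xi$ and $\theta$, its Laplace transform at $\theta$ and time $t>0$ converges to $Ee^{-\theta Z_t}$. By Lemma \ref{lem:X}(c), replacing $\theta$ by $\infty$ changes this transform by at most $C(1+1/t)/\theta$. By \eqref{eq:dual}, the same is true of the initial value. So the convergence holds for infinite $\xi$ and $\theta$ as well.

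Lemma \ref{lem:dual} now gives $Ee^{-\theta Z^N_t}\to Ee^{-\theta Z_t}$ for $1+|a|<\theta\le\infty$. The case $\theta=\infty$ is the convergence of $\tau/\sqrt N$. Its moments converge by Lemma \ref{lem:X}(b), Theorem \ref{th:main} and \eqref{eq:submult}. The variables $Z^N_t$ are tight by Lemma \ref{lem:mean}, so $Z_t^N\Rightarrow Z_t$. This holds for every sequence of initial states for which $Z_0^N$ converges. The Markov property therefore gives convergence of the finite-dimensional distributions.

\medskip\noindent{\bf Tightness.}
By restarting at a small positive time we may assume that $\xi<\infty$. Fix a horizon $t_1$. By \eqref{eq:LH}, $e^{-(\delta+C/N)t}H_t$ is a supermartingale, so $\sup_{t\le t_1}Z^N_t$ is tight. We may thus stop the chain when $Z^N$ exceeds a large constant, on which the constants below depend. Until then $Z^N$ has bounded drift and diffusivity, by \eqref{eq:LH}, and jumps of size $O(N^{-1/2})$. Aldous's criterion gives $Z^N\Rightarrow Z$ on $[0,t_1]$.

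\medskip\noindent{\bf Collapse to the ray.}
Let $A_*$ be $A(y_*)$ at $\lambda_c$, and let $z=y-y_*$ and $V=U-(w_*\cdot U)v$. Up to the stopping time, $\LL_NV=A_*V+O(\sqrt N|z|+1)$ and $\LL_Nz^2\le-2r_-z^2+C/N$. The matrix $A_*$ is stable on the plane $w_*^\perp$, so that plane has a Euclidean norm with $\langle V,A_*V\rangle\le-c\|V\|^2$. For large $C'$, the function $D=C'z^2+\|V\|^2/N$ is bounded and satisfies
$$\LL_ND\le-cD+CN^{-1/2}.$$
Hence $D(s_N)\to0$ in probability for $s_N=\log N$. Under the last hypothesis of the theorem this is also true for $s_N=0$.

The jumps of $D$ are $O(N^{-1/2})$ at rate $O(\sqrt N)$, and $O(1/N)$ at rate $O(N)$. So
$$\LL_Ne^{N^{1/4}D}\le(C-cN^{1/4}D)e^{N^{1/4}D}\le C .$$
Fix $\gamma>0$. By optional stopping, the probability that $D$ goes from below $\gamma$ to above $2\gamma$ within time $t_1\sqrt N$ is at most $(1+Ct_1\sqrt N)e^{-\gamma N^{1/4}}$. Thus $D\to0$ in probability, uniformly on $[s_N,t_1\sqrt N]$, and so does $(U-Hv)/\sqrt N$.
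\end{proof}

\section{Step 1: upper bound on $E|u_t|$}\label{sec:s1}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Let $f(t)=EH_t/N$ and $i(t)=EI_t/N$. By \eqref{eq:LH}, Jensen's inequality and the table of rates,
$$f'\le(\delta+C_0/N)f-ci^2,\qquad i'\ge cf-Ci .$$
The first inequality gives $f(s)\ge cf(t)$ for $t-1\le s\le t$. The second then gives $i(t)\ge cf(t)$ for $t\ge1$. So $g=e^{-C_0t/N}f$ is bounded and satisfies $g'\le\delta g-cg^2$ on $[1,\infty)$. A large constant multiple of $m_1$ satisfies the reverse inequality and dominates $g$ on $[0,1]$. It therefore dominates $g$ at all times.
\end{proof}

\section{Step 2: approximate duality}\label{sec:s2}

In this section we prove Lemma \ref{lem:dual}. Let $g(s)=e^{-s/4}-e^{-s/2}$. This is a difference of two exponentials, and
$$cs(1+s)e^{-s}\le g(s)\le e^{-s/4}\mathbf 1(s>0).$$

\noindent{\bf The duality function.}
For $0\le\theta\le1$ define
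$$f(x,\theta)=e^{-\theta H}(1+B),\qquad B=\theta^2\chi+\theta Q/N .$$
Put $\zeta=\theta+|u|$ and $\kappa=\zeta^2+|\delta|\zeta+1/N$. We claim that
\begin{equation}\label{eq:approx}
|f-e^{-\theta H}|\le Cg(\theta H)\,\zeta,\qquad|\LL_Nf-\LL^*f|\le Cg(\theta H)\,\kappa .
\end{equation}
The first bound holds because $|B|\le Cn\theta\zeta$. For the second, the jumps of $H$ are bounded, so Taylor's formula, \eqref{eq:LH}, \eqref{eq:gen-dual} and \eqref{eq:Lchi} give
\begin{align*}
e^{\theta H}\LL_Ne^{-\theta H}&=-\delta\theta H+\theta^2\Sigma+\theta\Gamma/N+O(n\theta\kappa),\\
e^{\theta H}\LL^*e^{-\theta H}&=-\delta\theta H+\theta^2H+\theta\beta H^2/N,\\
\LL_NB&=\theta^2(H-\Sigma)+\theta(\beta H^2-\Gamma)/N+O(n\theta\kappa).
\end{align*}
The first line minus the second plus the third is $O(n\theta\kappa)$. By \eqref{eq:prod}, three more terms appear in $e^{\theta H}(\LL_N-\LL^*)f$.
\begin{itemize}
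\item The product of $B$ with the difference of the first two lines is $O((n\theta)^2\kappa)$.
\item The sum $\sum R_\ell\,\Delta_\ell B\,(e^{-\theta\Delta_\ell H}-1)$ is $O(n\theta^2\zeta)$. Indeed, the last two factors are $O(\theta\zeta)$ and $O(\theta)$ at active jumps, and each is smaller by a factor $|u|$ at neutral jumps.
\item The term $-\theta(\delta-\theta)\partial_\theta B-(\theta/M)(\partial_\theta^2B-2H\partial_\theta B)$ is $O(n\theta\kappa)$, since $\partial_\theta B=O(n\zeta)$ and $\partial^2_\theta B=O(n)$.
\end{itemize}
As $n\asymp H$, this proves \eqref{eq:approx}. The same expressions show that $f$ and $\LL_Nf$ are bounded.

\medskip\noindent{\bf The quantity to be bounded.}
Fix the initial state and a constant $\theta_*\le1/2$, to be chosen below. Until it is chosen, constants do not depend on it. We may assume that $\ep_0\le\theta_*/2$. Let
$$\Delta=\sup_{t\le N}\ \sup_{\ep_0\le\theta\le\theta_*}\frac{|Ee^{-\theta H_t}-Ee^{-\theta X_t}|}{\eta(t)}<\infty .$$
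For $s\le N$ and $0<\vartheta\le2\theta_*$ we have
\begin{equation}\label{eq:anti}
Eg(\vartheta H_s)\le C\ep(s)/\vartheta+2\Delta\eta(s).
\end{equation}
This is trivial if $\vartheta\le4\ep_0$. Otherwise $\vartheta/4$ and $\vartheta/2$ lie in $[\ep_0,\theta_*]$, and it follows from the definition of $\Delta$ and Lemma \ref{lem:X}(c).

We also need a bound on
$$\Lambda(t):=\int_0^tm_1(s)\,ds=\log\Big(1+\frac{e^{\delta t}-1}\delta\Big)\le\delta_+t+\log\big(1+t\wedge|\delta|^{-1}\big).$$
If $|\delta|\ge N^{-1/2}$, the last logarithm is at most $\log(1+2/\ep_0)$. If not, it is at most $\log(1+1/\ep_0)+\ep_0t$, and $\ep_0^2\le4/N$. In both cases
\begin{equation}\label{eq:Lambda}
\ep_0\Lambda(t)\le C\eta(t).
\end{equation}

\medskip\noindent{\bf Interpolation.}
Fix $t\le N$ and $\theta\in[\ep_0,\theta_*]$, and write $\ep=\ep(t)$ and $\eta=\eta(t)$. Start $\Theta$ from $\theta$ and let $\sigma$ be its hitting time of $2\theta_*$. The function $\psi(\vartheta)=e^{M\theta_*\vartheta/2}$ satisfies $\LL^*\psi\le0$ above $\theta_*$ and $\LL^*\psi\le M\psi(\theta_*)$ below it. Hence for large $N$,
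$$P(\sigma\le N)\le(1+MN)e^{-M\theta_*^2/2}\le N^{-2}.$$
We differentiate $Ef(x_{t-r},\Theta_{r\wedge\sigma})$ in $r$ and integrate over $[0,t]$. The event $\{\sigma\le N\}$ contributes $O(1/N)$. By \eqref{eq:dual} and \eqref{eq:approx},
$$|Ee^{-\theta H_t}-Ee^{-\theta X_t}|\le C\Big(\frac{1+t}N+T_1+T_2+T_3+T_4+T_5\Big),$$
where, with $g_r=g(\Theta_rH_{t-r})\mathbf 1(\sigma>r)\le1$,
\begin{gather*}
T_1=E\big[g(\theta H_t)(\theta+|u_t|)\big],\qquad T_2=E\big[g(\Theta_tH_0)(\Theta_t+|u_0|)\big],\\
T_3=|\delta|\int_0^tE\big[\Theta_r+|u_{t-r}|\big]dr,\qquad T_4=\int_0^tE\big[g_r|u_{t-r}|^2\big]dr,\qquad T_5=\int_0^tE\big[g_r\Theta_r^2\big]dr .
\end{gather*}

Since $sg(s)\le C$, we have $g(\theta H)|u|\le C/(N\theta)\le C\ep_0$. So \eqref{eq:anti} gives $T_1\le C\ep+2\theta_*\Delta\eta$. By Lemma \ref{lem:X}(d), for any fixed state and any $r$,
\begin{equation}\label{eq:antidual}
|u|\,Eg(\Theta_rH)\le C\ep_0 .
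\end{equation}
Thus $T_2\le C\min(1/n_0,m_\infty(t))+C\ep_0\le C\ep$. By Lemmas \ref{lem:X}(a) and \ref{lem:mean}, \eqref{eq:antidual} and \eqref{eq:Lambda},
$$T_3+T_4\le C\ep_0\Lambda(t)\le C\eta .$$

We split $T_5$ at $r_1=1/(2\ep)$ and use the identity $E\Theta_r^2=\delta E\Theta_r-\frac d{dr}E\Theta_r$. If $t>r_1$, the part over $[r_1,t]$ is at most
$$\int_{r_1}^tE\Theta_r^2\,dr\le m_\infty(r_1)+\delta_+\Lambda(t)\le C\eta .$$
For $r\le r_1\wedge t$ we have $n_0+t-r\ge(n_0+t)/2$. Hence $\ep(t-r)\le2\ep$ and $\eta(t-r)\le2\eta$. Also $\int_0^{r_1}E\Theta_r^2\,dr\le\theta e^{\delta_+r_1}\le2\theta_*$. Conditioning on $\Theta$ and using \eqref{eq:anti}, we see that this part of $T_5$ is at most
$$\int_0^{r_1}\big(C\ep E\Theta_r+4\Delta\eta E\Theta_r^2\big)dr\le C\ep\Lambda(r_1)+8\theta_*\Delta\eta\le C\eta+8\theta_*\Delta\eta .$$

Adding up, dividing by $\eta$ and taking the supremum gives $\Delta\le C+C\theta_*\Delta$. We now choose $\theta_*$ so that $C\theta_*\le1/2$, and conclude that $\Delta\le C$.

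\medskip\noindent{\bf Large $\theta$.}
Let $\theta_*\le\theta\le\infty$. Since $H$ is either $0$ or at least $c$,
$$0\le e^{-\theta_*H}-e^{-\theta H}\le e^{-\theta_*H}\mathbf 1(H>0)\le Cg(\theta_*H).$$
By \eqref{eq:anti}, replacing $\theta$ by $\theta_*$ changes $Ee^{-\theta H_t}$ by at most $C\eta(t)$. The same holds for $X_t$ by Lemma \ref{lem:X}(c). This proves Lemma \ref{lem:dual}.\qed

\section{Step 3: the principal eigenfunction}\label{sec:s3}

In this section we prove Lemma \ref{lem:eig}. Put
$$\xi_*=M\delta,\qquad W(\xi)=\delta\xi-\frac{\xi^2}{2M},\qquad s(\xi)=\int_0^\xi e^{-W},\qquad\nu(d\xi)=\xi^{-1}e^{W}d\xi ,$$
so that $\LL f=\xi e^{-W}(e^Wf')'$. The semigroup of $X$ killed at $0$ is self-adjoint on $L^2(\nu)$. Its Dirichlet form is the closure of $\cE(f)=\int(f')^2e^W$ on $C_c^\infty(0,\infty)$; see for example \cite{Cat}. Bounded Lipschitz functions that vanish at $0$ are in the domain, as one sees by cutting them off. By the Cauchy--Schwarz inequality, every $f$ in the domain satisfies
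\begin{equation}\label{eq:point}
f(\xi)^2\le\cE(f)\,s(\xi).
\end{equation}
Since $W$ is symmetric about $\xi_*$ and $W\ge\delta\xi/2$ on $[0,\xi_*]$, we have $s(\xi)\le\xi\wedge(4/\delta)$ for $\xi\le2\xi_*$.

\medskip\noindent{\bf The bottom of the spectrum.}
Let $\rho=\inf\cE(f)/\|f\|^2$, and let $\delta\sqrt M\to\infty$. Then $s\sim1/\delta$ uniformly on $[\xi_*/2,3\xi_*/2]$. The $\nu$-measure of this interval is asymptotic to $\nu_*=\xi_*^{-1}\sqrt{2\pi M}e^{M\delta^2/2}$. The rest of the half-line contributes $o(\nu_*/\delta)$ to $\int s\,d\nu$. To see this, use $s\le\xi\wedge(4/\delta)$ below $2\xi_*$, and $se^W\le4e^W/\delta+2M/\xi$ above it.

By \eqref{eq:point}, $1/\rho\le\int s\,d\nu\sim\nu_*/\delta$. The test function $s\wedge s(\xi_*)$ gives the matching lower bound on $1/\rho$. So $\rho\sim\delta/\nu_*$, which is the stated formula. We choose $a_0$ so that $\rho\le\delta/8$ whenever $\delta\sqrt M\ge a_0$.

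\medskip\noindent{\bf The gap.}
Suppose that $f\in C_c^\infty(0,\infty)$ satisfies $\int fe^W=0$. This is one continuous linear condition in $L^2(\nu)$. Let $g=fe^{W/2}$. The Gaussian Poincar\'e inequality gives $\int g^2\le M\cE(f)$. Integrating by parts,
$$\int\Big((g')^2+\tfrac14(W')^2g^2\Big)=\cE(f)+\frac1{2M}\int g^2\le\tfrac32\cE(f).$$
By Hardy's inequality $\int(g')^2\ge\int g^2/(4\xi^2)$, the left side is at least $\frac12\int|W'|g^2/\xi$. Therefore
$$\delta\|f\|^2=\int\Big(\frac{W'}\xi+\frac1M\Big)g^2\le4\cE(f).$$
By the min-max principle, $\rho$ is a simple eigenvalue of $-\LL$ and the rest of the spectrum lies in $[\delta/4,\infty)$.

\medskip\noindent{\bf Relaxation below $2\xi_*$.}
Write $G(t,\cdot)=e^{-\rho t}h+r_t$, where the first term is the projection onto the eigenspace. We have $0\le G\le1$ and $(e^WG')'=\xi^{-1}e^W\partial_tG\le0$. So by \eqref{eq:G},
$$\cE(G(t,\cdot))=-\int G\,(e^WG')'\le-\int(e^WG')'=G'(t,0)\le m_\infty(t).$$
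At $t=1/\delta$ this is at most $2\delta$. Hence $\cE(h)\le C\delta$, and $\cE(r_t)\le C\delta e^{-\delta t/2}$ for $t\ge1/\delta$. By \eqref{eq:point},
\begin{equation}\label{eq:below}
|h(\xi)|\le C\big(1\wedge\sqrt{\delta\xi}\big),\qquad|r_t(\xi)|\le Ce^{-\delta t/4}\qquad\text{for }\xi\le2\xi_*,\ t\ge0 ,
\end{equation}
where for $t\le1/\delta$ the second bound follows from the first. Also $e^{\rho t}G(t,\xi)\to h(\xi)$ for each $\xi$.

\medskip\noindent{\bf Bounds on $h$.}
By \eqref{eq:G}, $h$ is a pointwise limit of Bernstein functions, so it is a Bernstein function. In particular it is nondecreasing and concave, and $\xi h'+\xi^2|h''|\le Ch$. The function $k(\xi)=h(\xi)/\xi$ is nonincreasing, and
\begin{equation}\label{eq:ode}
(e^Wh')'=-\rho ke^W,\qquad\text{so}\qquad h'(\xi)=\rho e^{-W(\xi)}\int_\xi^\infty ke^W .
\end{equation}
For $\xi\ge2\xi_*$ this gives $h'\le\rho k/|W'|\le2\rho Mh/\xi^2$. Hence $h(\infty)\le e^{\rho/\delta}h(2\xi_*)\le C$. By \eqref{eq:below} and \eqref{eq:ode}, $h'(0)$ is finite. Since $-h''=W'h'+\rho k\le2\delta h'(0)$, we have $h(1/(2\delta))\ge h'(0)/(4\delta)$. So $h'(0)\le C\delta$, and \eqref{eq:h} is proved.

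\medskip\noindent{\bf Relaxation above $2\xi_*$.}
Let $\xi>2\xi_*$ and let $\sigma$ be the hitting time of $2\xi_*$. By Lemma \ref{lem:X}(a), $P_\xi(\sigma>2/\delta)\le3/4$. Iterating gives $P_\xi(\sigma>t/2)\le Ce^{-c\delta t}$. The process $r_{t-t'}(X_{t'})$, $t'<t$, is a uniformly bounded martingale. We stop it at $\sigma\wedge(t/2)$ and use \eqref{eq:below} to get \eqref{eq:relax}.\qed

\section{Step 4: an exact coordinate}\label{sec:s4}

In this section we prove Lemma \ref{lem:HJ}. Multiplied by $\beta\phi-\delta$, equation \eqref{eq:HJ} says that $\cS=\beta\phi^2/2-\delta\phi$ solves
$$\cH(x,\nabla\cS)=0,\qquad\text{where}\quad\cH(x,p)=\sum_\ell q_\ell(x)(e^{\ell\cdot p}-1).$$
We will find the graph of $\nabla\cS$ as an invariant manifold of the Hamiltonian flow. We use the global center manifold and stable foliation theorems in the following form; see \cite{Van,CLL,BDL}.

\begin{theorem}\label{th:cm}
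Consider $\zeta'=B\zeta+g(\zeta)$ in $\R^d$, where $g$ is smooth and compactly supported, $g(0)=0$ and $Dg(0)=0$. Let $E^c$ and $E^s$ be the center and stable spaces of $B$. Let $\gamma>0$ be such that every eigenvalue off the imaginary axis is at distance more than $3\gamma$ from it. Given $j$, the following hold if $\sup|Dg|$ is small enough.
\begin{enumerate}[label=(\roman*)]
\item The points whose orbits are $O(e^{\gamma|t|})$ as $t\to\pm\infty$ form a $C^j$ graph $W^c$ over $E^c$, tangent to $E^c$ at $0$.
\item For $\zeta\in W^c$, the points whose orbits are within $O(e^{-2\gamma t})$ of the orbit of $\zeta$ as $t\to\infty$ form a graph over $E^s$, called the leaf through $\zeta$. The graphing function is $C^j$ jointly in $\zeta$ and the $E^s$ variable, and the leaf through $0$ is tangent to $E^s$. Under the linearized flow, vectors tangent to a leaf are $O(e^{-2\gamma t})$ as $t\to\infty$, and vectors tangent to the union of the leaves are $O(e^{\gamma t})$.
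\end{enumerate}
\end{theorem}

The construction below loses at most six derivatives. We take $j=10$ and call the resulting functions smooth. We write $x=(z,u)$ with $z=y-y_*$, and $p=(p_z,p_u)$. We treat $\delta$ as a ninth variable with $\delta'=0$. The symbol $O_i$ denotes terms of order at least $i$ at the origin.

\medskip\noindent{\bf The center manifold.}
With $A_*$ equal to $A(y_*)$ at $\lambda_c$, the quadratic part of $\cH$ is
$$\cH_2=-\mu zp_z+\text{const}\cdot p_z^2+p_u\cdot A_*u ,$$
and $\cH-\cH_2=O_3$. We multiply $\cH-\cH_2$ by a cutoff function at a small scale around the origin of $\R^9$. Then Theorem \ref{th:cm} applies to the system $x'=\partial_p\cH$, $p'=-\partial_x\cH$, $\delta'=0$. Its center and stable spaces are
$$E^c=\{z=p_z=0,\ u=\alpha v,\ p_u=bw_*\},\qquad E^s=\{p=0,\ \delta=0,\ w_*\cdot u=0\}.$$
The center coordinates are $\alpha=w_*\cdot u$, $b=v\cdot p_u$ and $\delta$.

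Both before and after the cutoff, $\cH$ vanishes on the subspaces
$$E_1=\{p=0\},\qquad E_2=\{u=0,\ p_z=0\}.$$
Hamilton's equations show that they are invariant, so Theorem \ref{th:cm} also applies within each of them. Because center manifolds and leaves are characterized by growth rates, those of $E_i$ are contained in those of the full system. Comparing them as graphs, we obtain two facts.
\begin{enumerate}[label=(\Alph*)]
\item A point of $W^c$ with $b=0$ lies in $E_1$, and so does its whole leaf, since $E^s\subset E_1$.
\item A point of $W^c$ with $\alpha=0$ lies in $E_2$, and its leaf contains a curve in $E_2$ that is a graph over the $z$ axis.
\end{enumerate}

So the restriction of $\cH$ to $W^c$ is divisible by $\alpha b$. The gradient of $\cH_2$ vanishes on $E^c$, so $\cH_2=O_4$ on $W^c$, and the cubic terms can be computed on $E^c$. We have $w_*A(y_*)v=\delta+O(\delta^2)$, $(w_*\cdot\be)v_1^2=-\beta_c$ and $\Sigma(y_*,v)=1$. Therefore
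$$\cH|_{W^c}=\alpha b\,(\delta-\beta_c\alpha+b+O_2).$$
Near the origin, the last factor vanishes on a smooth surface $\mathcal C\subset W^c$ of the form $b=\beta_c\alpha-\delta+O_2$.

\medskip\noindent{\bf The local solution.}
Near the origin, the union of the leaves through $\mathcal C$ is a smooth manifold with tangent space $E^s\oplus T_0\mathcal C$ at $0$. It is therefore a graph
$$p=P(x,\delta)=\big(0,(\beta_c\alpha-\delta)w_*\big)+O_2 .$$
The functions $\delta$ and $\cH$ are conserved and their gradients grow at most linearly, so they are constant on leaves. Hence $\cH(x,P)=0$.

For fixed $\delta$, the tangent space of the graph is spanned by three vectors tangent to a leaf and one more vector tangent to the union of the leaves. The symplectic product of any two of these is conserved by the flow and tends to $0$ by (ii). So it is $0$, which means that $P\cdot dx$ is closed. Thus $P=\nabla_x\cS$ for a smooth function
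$$\cS(x,\delta)=\beta_c\alpha^2/2-\delta\alpha+O_3,\qquad\cS(0,\delta)=0 .$$
By (B), $\partial_z\cS=0$ on $\{u=0\}$, so $\cS=0$ there.

By (A), the leaves through the curve $\mathcal C\cap\{b=0\}$ form a smooth hypersurface $\{\psi_0=0\}$ in $(x,\delta)$ space on which $\nabla_x\cS=0$. Here $\psi_0=\beta_c\alpha-\delta+O_2$. On this hypersurface $\cS$ depends only on $\delta$, say $\cS=-V(\delta)$. Using $\psi_0$ as a coordinate in place of $\alpha$, Taylor's formula gives $\cS+V=\psi_0^2g_0/2$, with $g_0$ smooth and $g_0(0)=1/\beta_c$.

Let $\psi=\psi_0\sqrt{g_0}$. Since $\psi(0,\delta)=-\delta/\sqrt{\beta_c}+O(\delta^2)$, we can define smooth functions $\beta$ and $\phi$ by
$$\psi(0,\delta)=-\frac\delta{\sqrt\beta},\qquad\phi=\frac{\psi(x,\delta)-\psi(0,\delta)}{\sqrt\beta}.$$
At the origin $\beta=\beta_c$ and $\nabla_u\phi=w_*$. Moreover $V=\delta^2/(2\beta)$ and $\cS=\beta\phi^2/2-\delta\phi$. So \eqref{eq:HJ} holds near the origin wherever $\beta\phi\ne\delta$, and by continuity everywhere near the origin. On $\{u=0\}$ we have $\phi\in\{0,2\delta/\beta\}$, and $\phi=0$ at $z=0$. By continuity in $z$, $\phi=0$ on $\{u=0\}$.

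\medskip\noindent{\bf Extension to all $y$.}
Write \eqref{eq:HJ}, with no cutoff, as $\cG(x,\phi,\nabla\phi)=0$. Its characteristics solve
$$x'=\cG_p,\qquad\phi'=p\cdot\cG_p,\qquad p'=-\cG_x-\cG_\phi\,p .$$
The set $\{u=0,\ \phi=0,\ p_z=0\}$ is invariant, and on it $y'=F(y)$. If also $\delta=0$, then $p_u'=-A(y)^\top p_u$ on this set, and the linearized equation for $u$ is $u'=A(y)u$.

Fix a small $z_0>0$. Start characteristics from the local solution on the two sections $\{z=\pm z_0\}$ and run them backward. When $u=0$ and $\delta=0$ they do not blow up, and $y$ moves monotonically out of $[0,1]$ in finite time. Along these two curves, the map from (time, initial $u$, $\delta$) to $(x,\delta)$ is injective. Its derivative is invertible there, because $F\neq0$ and a fundamental matrix of $u'=A(y)u$ is invertible. So it is a diffeomorphism near the curves.

The method of characteristics therefore extends $\phi$ to a smooth solution for all $y\in[0,1]$ and all small $u$ and $\delta$. It still vanishes on $\{u=0\}$.

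\medskip\noindent{\bf Comparison with $H$.}
Take $\delta=0$ and let $\tilde w(y)=\nabla_u\phi$ at $u=0$. Differentiating \eqref{eq:HJ} in $u$ gives $F\tilde w'+\tilde wA=0$. So $(\tilde w-w)(y_t)\cdot U_t$ is constant along nonnegative solutions of \eqref{eq:lin}. These solutions are bounded, since $H$ is conserved, and $\tilde w(y_*)=w(y_*)$. Letting $t\to\infty$ shows that $\tilde w=w$.

Thus $\varphi=\phi-w(y)\cdot u$ is $C^3$ and vanishes when $u=0$, while $\nabla_u\varphi$ vanishes when $u=0$ and $\delta=0$. This gives \eqref{eq:phi} for small $u$. Finally, multiply $\varphi$ by a smooth function of $u$ with values in $[0,1]$ that equals $1$ for $|u|\le u_*$ and $0$ for $|u|\ge2u_*$. This defines $\phi$ everywhere and preserves \eqref{eq:phi}. If $u_*$ and $\delta_0$ are small, then $\phi\asymp|u|$.\qed

\section{Step 5: the extinction rate}\label{sec:s5}

In this section we prove Lemma \ref{lem:rate}. Let $\Phi=N\phi(x)$ and $k(\xi)=h(\xi)/\xi$. For a large constant $\kappa$, define
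$$h_\pm(\xi)=\int_0^\xi e^{\mp\kappa s/N}h'(s)\,ds,\qquad f_\pm=h_\pm(\Phi)-\rho\,k(\Phi)\chi .$$
These functions vanish on the absorbing set $\{n=0\}$, so we assume that $n\ge1$. Write $\zeta=\delta+|u|$. By \eqref{eq:h},
\begin{equation}\label{eq:k}
k+\xi|k'|+\xi^2|k''|\le C\min(\delta,1/\xi).
\end{equation}
We have $\Phi\asymp n$, $\Phi/H=1+O(\zeta)$, $\xi h'\le C$ and $\rho\le\delta$. Hence $f_\pm$, $h(\Phi)$ and $k(\Phi)H$ are all equal to $h(H)+O(\zeta)$. This includes the first claim of the lemma.

Let $D_\ell=\Delta_\ell\Phi$. By \eqref{eq:phi}, $D_\ell-\Delta_\ell H$ is $O(\zeta)$ at active jumps and $O(|u|\zeta)$ at neutral jumps. So by \eqref{eq:LH},
\begin{equation}\label{eq:LPhi}
\LL_N\Phi=O(n\zeta),\qquad\tfrac12\sum_\ell R_\ell D_\ell^2=\Sigma+O(n\zeta).
\end{equation}
We decrease $u_*$ and $\delta_0$ so that the last sum is at least $cn$ when $|u|\le u_*$.

\medskip\noindent{\bf The main term.}
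We claim that
\begin{equation}\label{eq:mainterm}
\pm\big(\LL_Nh_\pm(\Phi)+\rho k(\Phi)\Sigma\big)\le C\rho\zeta .
\end{equation}
If $|u|>u_*$, then $\Phi\ge cN\ge2M\delta$ before and after any jump, provided $\delta_0$ is small. The last bound in \eqref{eq:h} then shows that both terms in \eqref{eq:mainterm} are $O(\rho)$, which is enough.

Now let $|u|\le u_*$. By \eqref{eq:ode},
$$h'(\Phi+s)=h'(\Phi)e^{(\beta\phi-\delta)s+s^2/2M}-\rho\int_0^sk(\Phi+r)e^{W(\Phi+r)-W(\Phi+s)}dr .$$
Since $|W'|\le C\zeta$ over the range of a jump, we obtain $\LL_Nh_\pm(\Phi)=h_\pm'(\Phi)T_1-\rho T_2$, where
$$T_1=\sum_\ell R_\ell\int_0^{D_\ell}e^{(\beta\phi-\delta)s+s^2/2M\mp\kappa s/N}ds,\qquad
T_2=\sum_\ell R_\ell\int_0^{D_\ell}\!\!\int_0^sk(\Phi+r)(1+O(\zeta))\,dr\,ds .$$

Consider $T_1$ with $\kappa=0$. We drop $s^2/2M$, replace $D_\ell$ by $\ell\cdot\nabla\phi$, and replace $R_\ell$ by $Nq_\ell$. Each of these changes costs $O(|u|)$:
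\begin{itemize}
\item At active jumps, $D_\ell=\ell\cdot\nabla\phi+O(1/N)$ is bounded, and $R_\ell=Nq_\ell+O(|u|)$ is $O(n)$.
\item At neutral jumps, $D_\ell=\ell\cdot\nabla\phi+O(|u|/N)$ is $O(|u|)$, and $R_\ell=Nq_\ell+O(1)$ is $O(N)$. Here we use that $\partial_y\phi$ and $\partial_y^2\phi$ are $O(|u|)$.
\end{itemize}
What remains is zero by \eqref{eq:HJ}. So $|T_1|\le C|u|$ when $\kappa=0$.

The factor $e^{-\kappa s/N}$ lowers each integral by at least $c\kappa D_\ell^2/N$, whatever the sign of $D_\ell$, and $e^{\kappa s/N}$ raises it by at least that amount. In total $T_1$ moves by at least $c\kappa|u|$. Here $c$ and $C$ do not depend on $\kappa$, as long as $N\ge\kappa$. We fix $\kappa$ so large that $\pm T_1\le0$.

If $n\ge2$, then $\Phi+r\asymp n$ in $T_2$, because $n$ changes by at most $1$ in a jump. So \eqref{eq:k} gives $k(\Phi+r)=k(\Phi)+O(\delta/n)$. This also holds for $n=1$, since $k\le C\delta$. By \eqref{eq:LPhi}, $T_2=k(\Phi)\Sigma+O(\zeta)$, and \eqref{eq:mainterm} follows.

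\medskip\noindent{\bf The corrector.}
Let $n\ge2$. By \eqref{eq:k}, \eqref{eq:LPhi} and Taylor's formula,
$$\LL_Nk(\Phi)=O(\zeta/n),\qquad\sum_\ell R_\ell\,\Delta_\ell\chi\,\Delta_\ell k(\Phi)=O(\delta).$$
So \eqref{eq:prod} and \eqref{eq:Lchi} give
$$\LL_N\big(k(\Phi)\chi\big)=k(\Phi)(H-\Sigma)+O(\zeta).$$
This is also true for $n=1$. In that case $k(\Phi)\chi$ changes by $O(\delta)$ at active jumps and by $O(\delta/N)$ at neutral ones, and $k(\Phi)(H-\Sigma)=O(\delta)$.

Combining this with \eqref{eq:mainterm} gives $\pm(\LL_Nf_\pm+\rho k(\Phi)H)\le C\rho\zeta$. Since $k(\Phi)H=f_\pm+O(\zeta)$, the lemma is proved.\qed

\section{Sharpness of the rate}\label{sec:sharp}

In this section we prove Theorem \ref{th:sharp}. The idea is that, while coming down from a macroscopic level, the chain gains a logarithmic amount of time on the diffusion. Constants here may depend on the sequence of parameters.

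\medskip\noindent{\bf The deterministic descent.}
At $\lambda=\lambda_c$ and $y=y_*$, the field \eqref{eq:field} gives $u'=A_*u+u_1^2\be$. This has a center manifold $u=\alpha v+\alpha^2q+O(\alpha^3)$, with $\alpha=w_*\cdot u$ and $w_*\cdot q=0$. On it
$$\alpha'=(w_*\cdot\be)u_1^2=-\beta_c\alpha^2\big(1+2\alpha q_1/v_1+O(\alpha^2)\big).$$
Matching quadratic terms gives $A_*q=-\beta_cv-v_1^2\be$. The first coordinates of $\be$ and $A_*\be$ are both zero, so $(A_*q)_1=-\beta_cv_1$ and $(A_*^2q)_1=0$.

Since $A_*$ is stable on the plane $w_*^\perp$, the Cayley--Hamilton theorem gives $(A_*^2+b_1A_*+b_2)q=0$ with $b_1,b_2>0$. Hence $q_1=\beta_cv_1b_1/b_2$. With $\kappa=2b_1/b_2>0$ we get $(1/(\beta_c\alpha))'=1+\kappa\beta_c\alpha+O(\alpha^2)$. Fix a solution $\bar u$ on the center manifold with $\alpha_0>0$ small. Its entries are positive, $|\bar u_t|\le C/(1+t)$, and
\begin{equation}\label{eq:log}
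\frac1{\beta_c\alpha_t}=t+\kappa\log t+O(1)\qquad\text{as }t\to\infty .
\end{equation}

\medskip\noindent{\bf The random descent.}
Start the chain within $O(1/N)$ of $(y_*,\bar u_0)$, and let $d_t=x_t-(y_*,\bar u_t)$. Let $\mathcal M$ be the martingale part of $x$, so that $E|\mathcal M_t|^2\le Ct/N$. As long as $|d_t|\le1/(1+t)$, the drift of $d$ is $Bd_t+O(|d_t|/(1+t)+\ep_0)$, where $B=\mathrm{diag}(-\mu,A_*)$. The semigroup $e^{tB}$ is bounded. Variation of constants and Gronwall's inequality give
$$|d_t|\le C(1+t)^C\Big(\ep_0+\sup_{r\le t}|\mathcal M_r|\Big)$$
up to and including the first time that $|d_t|>1/(1+t)$.

Let $s=\ep_0^{-\gamma}$ for a small constant $\gamma\in(0,1/2)$. By Doob's inequality and $1/N\le\ep_0^2$, we have $\sup_{r\le s}|\mathcal M_r|\le\ep_0^{1/4}$ with probability $1-O(\ep_0)$. On this event $|d_t|\le s^{-2}$ for all $t\le s$, if $\gamma$ is small enough. Put $s'=s+\kappa\log s$. By \eqref{eq:log}, with probability $1-O(\ep_0)$,
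$$M/H_s=s'+O(1),$$
and in particular $n_s\ge1/\ep_0$. The same argument compares $X/M$, started from $H_0/M$, with the solution of $m'=-m^2$. It gives $M/X_{s'}=s'+O(1)$ with probability $1-O(\ep_0)$.

\medskip\noindent{\bf Conclusion.}
By \eqref{eq:G} and Lemma \ref{lem:X}(d), $\xi\,\partial_\xi G\le C\ep_0N/\xi$. That is, $G(t,\xi)$ is a $C\ep_0$-Lipschitz function of $M/\xi$. So by the Markov property, for all $t\ge0$,
$$|P(\tau>s+t)-G(t,M/s')|\le\Delta_N+C\ep_0,\qquad|G(s'+t,H_0)-G(t,M/s')|\le C\ep_0 .$$
We also have $|P(\tau>s+t)-G(s+t,H_0)|\le\Delta_N$. Therefore
$$P(s+t<T\le s+t+\kappa\log s)\le2\Delta_N+C\ep_0\qquad\text{for all }t\ge0 .$$

Passing to a subsequence, we may assume that $\delta\sqrt N$ converges in $[-\infty,\infty)$. By the limit laws for $T$ in the proofs of Theorems \ref{th:window} and \ref{th:laws}(ii), some interval of length $C/\ep_0$ in $(s,\infty)$ contains $T$ with probability at least $1/2$. Cover it with intervals of length $\kappa\log s=\kappa\gamma\log(1/\ep_0)$. One of these has probability at least $c\,\ep_0\log(1/\ep_0)$. Since $\ep_0\to0$, we get $\Delta_N\ge c\,\omega(\ep_0)$ for large $N$.\qed

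\end{document}
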